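\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\n}{\nonumber}

\begin{document}
\title{Monotonicity and all-scale tests of two empirical formulae for fermion masses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kartavtsev's extended Koide formulae require $K=(\sum m)/(\sum\sqrt m)^2=2/3$ for the six leptons and for the six quarks. We prove that the one-loop Yukawa terms of the standard model never lower $K$ towards high energies if $K\geq1/2$. This holds for arbitrary masses, mixing and number of generations, and the threshold $1/2$ is sharp. For quarks, we exclude $K_q=2/3$ at every perturbative scale above $m_Z$ with hypercharge coupling $g'\leq1$. The exclusion holds at two loops in the standard model, and at one loop in a wide class of extensions. In the standard model, $0.69<K_q<0.72$ up to the Planck scale. For running lepton masses, Dirac neutrinos are excluded up to the Planck scale. The seesaw mechanism admits two branches of exact solutions, one with a right-handed neutrino below about 12 MeV and one with a Dirac mass above about 44 GeV.
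\end{abstract}

\section{Introduction}\label{sec:intro}

The standard model (SM) accommodates the fermion masses but predicts none of them. An empirical relation among these masses could point to the missing theory of flavor, provided that it holds at the energy scale where that theory operates. As this scale is unknown, a decisive test has to cover all scales at once.

The best known relation is Koide's formula \cite{Koide},
\begin{align}
k_l=\frac{m_e+m_\mu+m_\tau}{(\sqrt{m_e}+\sqrt{m_\mu}+\sqrt{m_\tau})^2}=\frac23 .\n
\end{align}
It is obeyed to one part in $10^5$ by the pole masses \cite{PDG}
\begin{align}
m_e=0.51099895~{\rm MeV},\quad m_\mu=105.6583755~{\rm MeV},\quad m_\tau=(1776.93\pm0.09)~{\rm MeV}.\label{pole}
\end{align}

Work on this formula has followed three lines. The first seeks its origin and its protection from radiative corrections \cite{Sumino}. The second enlarges the set of masses. Neutrinos and quarks were considered in Refs.~\cite{LiMa,Cao}, three-mass formulae were imposed on the seesaw matrices in Ref.~\cite{RZ}, and H\"ubner \cite{Hubner} determined how the ratio changes when further masses are adjoined to a fixed set. The third line concerns the energy scale. Li and Ma \cite{LiMa2} and Xing and Zhang \cite{XZ} found that the three-mass ratios run slowly, and that $k_l$ for running masses exceeds $2/3$ by about $0.2\%$. Rivero \cite{Rivero} recently followed several Koide-type rules numerically to high energies. His rule for the inverse down-type masses crosses $2/3$ near 280 TeV, so slow running does not by itself forbid a crossing.

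Kartavtsev \cite{K} proposed to sum over both members of each weak doublet,
\begin{align}
K_l=\frac{\sum_l m_l}{(\sum_l\sqrt{m_l})^2}=\frac23,\qquad K_q=\frac{\sum_q m_q}{(\sum_q\sqrt{m_q})^2}=\frac23,\label{ext}
\end{align}
with six leptons in $K_l$, six quarks in $K_q$, and all roots non-negative. The closest work to ours is the study of Eq.~(\ref{ext}) by Gao and Li \cite{GL}. By a numerical search with pole masses, they found that $K_l=2/3$ needs $m_\tau>1777.11$ MeV, or $1777.17$ MeV for the inverted neutrino mass hierarchy. They also evaluated $K_q$ in the SM at nine scales up to $4\times10^{12}$ GeV, obtaining $0.69$--$0.71$ with errors of $0.01$. Their analysis leaves open whether $K_q$ reaches $2/3$ at a higher scale or in a larger theory. It does not treat running lepton masses or the seesaw mechanism.

We address these questions with inequalities that hold along the whole renormalization group flow. The main one shows that, in the SM at one loop,
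\begin{align}
\left(K_q^{-1/2}-1\right)g'^{\,-3/41}\quad\text{never increases with the scale when }K_q\geq1/2 .\n
\end{align}
No expansion in mass ratios or mixing angles is made. To our knowledge, no monotonicity law of this kind has been given for a Koide ratio.

The plan is as follows. In Sect.~\ref{sec:rg}, we prove the general inequalities. In Sect.~\ref{sec:lep}, we solve the lepton formula, first for pole masses and then for running masses. In Sect.~\ref{sec:qua}, we exclude the quark formula at one and two loops. Sect.~\ref{sec:dis} contains our conclusions. All numbers follow from the quoted inputs by elementary arithmetic.

\section{Extended Koide formulae under renormalization}\label{sec:rg}

We begin with any finite set of masses $m_f$, at least two of which are non-zero. We use the normalized roots $x_f$, as in Ref.~\cite{Hubner}, and introduce a variable $Z$,
\begin{align}
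x_f=\frac{\sqrt{m_f}}{\sum_g\sqrt{m_g}},\qquad K=\sum_f x_f^2,\qquad Z=\frac1{\sqrt K}-1 .\n
\end{align}
Then $K>2/3$ is equivalent to $Z<Z_c=\sqrt{3/2}-1=0.22474$. Let $t=\ln\mu$ and $\gamma_f=16\pi^2\,d\ln m_f/dt$. Differentiation gives
\begin{align}
16\pi^2\frac{d\ln K}{dt}=\sum_f w_f\gamma_f,\qquad w_f=\frac{\partial\ln K}{\partial\ln m_f}=\frac{x_f(x_f-K)}{K},\qquad\sum_f w_f=0 .\label{w}
\end{align}
A massless fermion has $w_f=0$ and drops out.

Let a star label the heaviest fermion. Since $\sum_f x_f=1$, we have $x_*^2\leq K\leq x_*$. Suppose that $K\geq1/2$. Every other root then satisfies $x_f\leq1-x_*\leq1/2\leq K$, so that
\begin{align}
w_f\leq0\quad(f\neq *),\qquad \sum_{f\neq *}|w_f|=w_*\leq\frac{\sqrt K(\sqrt K-K)}{K}=1-\sqrt K .\label{sign}
\end{align}
As $d\ln Z=-d\ln K/[2(1-\sqrt K)]$, Eq.~(\ref{w}) becomes
\begin{align}
32\pi^2\frac{d\ln Z}{dt}=\sum_{f\neq *}\omega_f(\gamma_f-\gamma_*),\qquad \omega_f=\frac{|w_f|}{1-\sqrt K}\geq0,\qquad\sum_{f\neq *}\omega_f\leq1 .\label{master}
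\end{align}
This identity is valid at any loop order. All flavor-independent terms cancel in it.

Two algebraic facts will also be needed. First, let $K\geq2/3$ and $r=(1-x_*)/x_*$. Then $r\leq1/2$ and $2/3\leq(1+r^2)/(1+r)^2$, which together give $r\leq2-\sqrt3$. Hence
\begin{align}
m_f^2\leq\kappa\,m_*^2\quad(f\neq *),\qquad\kappa=(2-\sqrt3)^4<0.0052 .\label{kappa}
\end{align}
Second, $K=2/3$ is a quadratic equation for $\sqrt{m_*}$, whose solution is
\begin{align}
\sqrt{m_*}=2u+\sqrt{6u^2-3v},\qquad u=\sum_{f\neq *}\sqrt{m_f},\qquad v=\sum_{f\neq *}m_f .\label{root}
\end{align}
The other root is smaller than $2u$ and contradicts $x_*\geq2/3$. The derivative of Eq.~(\ref{root}) with respect to $\sqrt{m_f}$ is $2+(6u-3\sqrt{m_f})/\sqrt{6u^2-3v}>0$. Thus $m_*$ increases strictly with each of the other masses.

\vskip .3cm

We now take $n$ generations of weak doublets. A Yukawa matrix obeys an equation $dY/dt=YB$, so its singular values satisfy $d\ln y_i/dt={\rm Re}\langle i|B|i\rangle$, where $|i\rangle$ is an eigenvector of $Y^\dagger Y$. The solutions are analytic in $t$, and the eigenvectors can therefore be chosen analytic through any degeneracy \cite{Kato}. The known one-loop equations \cite{LX,LRS,DP} then take the form
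\begin{align}
\gamma_{u_i}=c+a\,y_{u_i}^2+b\sum_jP_{ij}\,y_{d_j}^2,\qquad
\gamma_{d_j}=c+h+a\,y_{d_j}^2+b\sum_iP_{ij}\,y_{u_i}^2 .\label{rge}
\end{align}
Here $c$ is common to all flavors, and $P_{ij}=|V_{ij}|^2$ is formed from the unitary mixing matrix. The coefficients are listed in Tab.~\ref{tab}.

\begin{table}[h]
\centering
\begin{tabular}{l|ccc|c|c}
\hline
Sector and model & $a$ & $b$ & $h/g'^2$ & $b_Y$ & $|h|/(2b_Yg'^2)$\\
\hline
Quarks, SM & $3/2$ & $-3/2$ & $1$ & $41/6$ & $3/41$\\
Leptons, SM with right-handed neutrinos & $3/2$ & $-3/2$ & $-3$ & $41/6$ & $9/41$\\
Quarks, type-II two-Higgs-doublet model & $3/2$ & $1/2$ & $1$ & $7$ & $1/14$\\
Quarks, minimal supersymmetric SM (MSSM) & $3$ & $1$ & $2/3$ & $11$ & $1/33$\\
\hline
\end{tabular}
\caption{The coefficients in Eq.~(\ref{rge}) and in $16\pi^2\,d\ln g'/dt=b_Yg'^2$, for three generations. For leptons, $u_i$ refers to the neutrino Dirac masses. In the last two rows, the masses include the running vacuum expectation values, which cancel the Yukawa traces \cite{DP}.}\label{tab}
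\end{table}

Our central result is the following.

\emph{Let the masses be proportional to the Yukawa couplings with one common factor, and let $a\geq|b|$. For any $n$, any mixing matrix and any spectrum with $K\geq1/2$, the Yukawa terms in Eq.~(\ref{rge}) give a non-negative contribution to $dK/dt$. Moreover,}
\begin{align}
32\pi^2\frac{d\ln Z}{dt}\leq|h| .\label{mono}
\end{align}

To prove this, write $y_f^2=Nx_f^4$ with $N>0$. The rows and columns of $P$ sum to one, so the Yukawa part of $\sum_f w_f\gamma_f$ equals
\begin{align}
N\left(\frac{a+b}{2}\,\Sigma_++\frac{a-b}{2}\,\Sigma_-\right),\qquad
\Sigma_\pm=\sum_{i,j}P_{ij}\,(w_{u_i}\pm w_{d_j})(x_{u_i}^4\pm x_{d_j}^4).\n
\end{align}
We show that both $\Sigma_\pm$ are non-negative. They are linear in $P$, and by Birkhoff's theorem a doubly stochastic matrix is a convex combination of permutation matrices. We may therefore take $P$ to be a permutation. The roots then fall into pairs $(x_\alpha,x'_\alpha)$, and we let pair 1 contain $x_*$. Put
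\begin{align}
s_\alpha=x_\alpha+x'_\alpha,\qquad\delta_\alpha=x_\alpha-x'_\alpha,\qquad q_\alpha=x_\alpha^2+x_\alpha'^2,\qquad R=\sum_{\alpha>1}s_\alpha=1-s_1\leq\frac12 .\n
\end{align}

For $\Sigma_+$, let $W_\alpha=w_\alpha+w'_\alpha$ and $F_\alpha=x_\alpha^4+x_\alpha'^4$. For $\alpha>1$ we have $W_\alpha\leq0$ and $F_\alpha\leq R^4\leq x_*^4\leq F_1$. Since the $W_\alpha$ sum to zero,
\begin{align}
\Sigma_+=\sum_{\alpha>1}|W_\alpha|(F_1-F_\alpha)\geq0 .\n
\end{align}

For $\Sigma_-$, we use $w_\alpha-w'_\alpha=\delta_\alpha(s_\alpha-K)/K$ and $x_\alpha^4-x_\alpha'^4=\delta_\alpha s_\alpha q_\alpha$. Let $C_\alpha=s_\alpha(s_\alpha-K)$ and $E_\alpha=\delta_\alpha^2q_\alpha$. Then $C_\alpha\leq0$ for $\alpha>1$, and
\begin{align}
K\Sigma_-=\sum_\alpha C_\alpha E_\alpha=E_1\sum_\alpha C_\alpha+\sum_{\alpha>1}|C_\alpha|(E_1-E_\alpha).\n
\end{align}
The first term is non-negative, because $\sum_\alpha C_\alpha=\sum_\alpha s_\alpha^2-K=2\sum_\alpha x_\alpha x'_\alpha$. For the second term, we note that
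\begin{align}
\frac12\leq K\leq q_1+R^2=\frac{(1-R)^2+\delta_1^2}{2}+R^2 .\n
\end{align}
This gives $\delta_1^2\geq2R-3R^2\geq R^2$. Also $q_1\geq x_*^2\geq R^2$. Thus $E_1\geq R^4\geq E_\alpha$ for $\alpha>1$, and $\Sigma_-\geq0$.

The only other term in Eq.~(\ref{w}) is $h\sum_jw_{d_j}$. By Eq.~(\ref{sign}), any partial sum of the weights has modulus at most $1-\sqrt K$. This proves Eq.~(\ref{mono}).

The threshold $1/2$ cannot be lowered. Take $a=-b>0$, $P=1$, and two non-zero pairs $(x,x)$ and $(z,0)$, with $2x+z=1$ and $0<z<1/3$. Then $K=1/2-z+3z^2/2$ covers the interval $(1/3,1/2)$, and
\begin{align}
K\Sigma_-=z^5(z-K)=-\tfrac12z^5(1-z)(1-3z)<0 .\n
\end{align}
By continuity, the sign persists if the vanishing masses are made small and positive.

The coefficient in Eq.~(\ref{mono}) is optimal as well. Take $h>0$, one up-type mass and one down-type mass, and let $r=\sqrt{m_d/m_u}\to0$. Then $Z=r+O(r^2)$, and $32\pi^2\,d\ln r/dt\to h$ as the Yukawa couplings tend to zero.

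\section{Extended Koide formula for leptons}\label{sec:lep}

We first consider pole masses. Equation (\ref{root}) with $m_*=m_\tau$ is the complete solution, so no numerical search is required. Inserting $m_e$ and $m_\mu$ from Eq.~(\ref{pole}), we obtain for sub-eV neutrinos
\begin{align}
m_\tau=\Big(1776.969+0.4444\sum_{i=1}^3\sqrt{m_i/{\rm eV}}\,\Big)~{\rm MeV},\label{tau}
\end{align}
to an accuracy of 1 keV. We take $7.5\times10^{-5}~{\rm eV}^2$ and $2.5\times10^{-3}~{\rm eV}^2$ for the smallest and largest mass-squared differences \cite{nufit}. A massless lightest neutrino then gives $m_\tau=1777.110$ MeV in the normal mass hierarchy and $1777.167$ MeV in the inverted one. These are the thresholds of Ref.~\cite{GL}. They lie $2.0\sigma$ and $2.6\sigma$ above the value in Eq.~(\ref{pole}).

Above threshold, $m_\tau$ increases strictly with the lightest neutrino mass. The narrow neutrino mass ranges quoted in Ref.~\cite{GL} describe only the end of this curve. For instance, the normal spectrum $(0.050,0.051,0.071)$ eV is a solution with $m_\tau=1777.29$ MeV.

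\vskip .3cm

We next turn to running masses, in the SM with any number of right-handed neutrinos. The analogues of the up-type quark masses are the singular values $D_1,D_2,D_3$ of the Dirac mass matrix $m_D$, and we use these in $K_l$. For Dirac neutrinos, they are the neutrino masses. In the seesaw mechanism \cite{seesaw}, this choice keeps all six entries proportional to the Higgs vacuum expectation value. The idea of applying a Koide formula to the $D_i$ is taken from Ref.~\cite{RZ}.

Let $S=\sqrt{m_e}+\sqrt{m_\mu}+\sqrt{m_\tau}$ and $\rho=\sum_i\sqrt{D_i}/S$. Since $0\leq\sum_iD_i\leq\rho^2S^2$,
\begin{align}
\frac{k_l}{(1+\rho)^2}\leq K_l\leq\frac{k_l+\rho^2}{(1+\rho)^2}.\label{sandwich}
\end{align}
Suppose that $K_l=2/3$ at a scale $\Lambda$. The largest of the six masses is either $m_\tau$ or one of the $D_i$.

In the first case $\rho\leq1/2$, and Eq.~(\ref{sandwich}) gives the \emph{light branch},
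\begin{align}
\sqrt{3k_l/2}-1\leq\rho\leq2-\sqrt{6-3k_l}\,.\label{light}
\end{align}
In the second case, Eq.~(\ref{root}) is smallest when the other two $D_i$ vanish. This gives the \emph{heavy branch},
\begin{align}
D_{\max}\geq S^2\left(2+\sqrt{6-3k_l}\right)^2 .\label{heavy}
\end{align}
Both branches exist when $k_l>2/3$. Indeed, $K_l$ passes from $k_l$ to a value below $2/3$ as $\rho$ goes from 0 to $1/2$, and Eq.~(\ref{root}) supplies heavy solutions arbitrarily close to the bound (\ref{heavy}).

Our inputs are the $\overline{\rm MS}$ couplings at $m_Z$ from Ref.~\cite{AHS} (2024 data set),
\begin{align}
y_e=2.77713(36)\times10^{-6},\quad y_\mu=5.85042(75)\times10^{-4},\quad y_\tau=0.99378(14)\times10^{-2},\quad g'=0.35727 ,\n
\end{align}
and we set $m_f=y_f\times174.1$ GeV. Here and below, errors are propagated with the weights $w_f$ and added linearly, which covers any correlation. We find
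\begin{align}
k_l(m_Z)-\tfrac23=(1.162\pm0.027)\times10^{-3},\qquad S(m_Z)=5.238\times10^4~{\rm eV}^{1/2}.\label{kl}
\end{align}
This is the offset noticed in Refs.~\cite{XZ,K}. We now show that running cannot remove it.

Let $m_Z\leq\Lambda\leq M_{\rm Pl}=1.22\times10^{19}$ GeV, so that $\ln(\Lambda/m_Z)<40$. As long as $m_\tau$ is the largest of the six masses, the neutrino couplings have a negligible effect on the SM trajectory, on which $y_\tau<0.011$ \cite{HZ,Butt}. The Yukawa terms displayed in Eq.~(\ref{rge}) then add up to at most $3y_\tau^2/2$ in modulus for each lepton. Equations (\ref{w}) and (\ref{sign}), applied to the three charged leptons, give
\begin{align}
16\pi^2\left|\frac{dk_l}{dt}\right|\leq3y_\tau^2\,k_l(1-\sqrt{k_l}),\qquad\text{hence}\qquad|k_l(\Lambda)-k_l(m_Z)|<1.2\times10^{-5}.\label{drift}
\end{align}
Here we used $k(1-\sqrt k)<0.123$ for $k\geq2/3$.

Similarly, $32\pi^2\,d\ln\rho/dt$ is a weighted mean of the neutrino $\gamma_f$ minus a weighted mean of the charged-lepton $\gamma_f$. It therefore lies between $3g'^2-3y_\tau^2>0$ and $3g'^2+3y_\tau^2$. Integration gives
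\begin{align}
1\leq\frac{\rho(\Lambda)}{\rho(m_Z)}\leq1.0001\left[\frac{g'(\Lambda)}{g'(m_Z)}\right]^{9/41}<1.07 ,\label{rho}
\end{align}
because $g'^2$ grows by less than a factor $1.8$ at one loop. The assumption that the tauon stays heaviest is self-consistent. It holds whenever $\rho<1/3$, and Eq.~(\ref{rho}) preserves this condition in both applications below.

For Dirac neutrinos, the KATRIN limit of $0.45$ eV \cite{KATRIN} safely implies $D_i(m_Z)<1$ eV, so $\rho(\Lambda)<6.2\times10^{-5}$. From $K_l\geq k_l(1-2\rho)$ and Eqs.~(\ref{kl}) and (\ref{drift}), we conclude that
\begin{align}
K_l(\mu)-\frac23>1.0\times10^{-3}\qquad\text{for all }m_Z\leq\mu\leq M_{\rm Pl}.\label{dirac}
\end{align}
This gap is more than 30 times the input error. It is independent of the mass hierarchy and of the lepton mixing.

On the light branch of the seesaw, Eqs.~(\ref{light}), (\ref{kl}) and (\ref{drift}) confine $\rho(\Lambda)$ to $(8.62\text{--}8.82)\times10^{-4}$ for central inputs. By Eq.~(\ref{rho}), whatever the value of $\Lambda$,
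\begin{align}
42~{\rm eV}^{1/2}<\sum_i\sqrt{D_i(m_Z)}<46.2~{\rm eV}^{1/2},\label{sumD}
\end{align}
with an input error of $2.3\%$.

This fixes an upper limit on the smallest Majorana mass $M_1$. We keep all singlets active in the $\overline{\rm MS}$ equations and apply the tree-level formula $m_\nu=-m_DM^{-1}m_D^T$ at $m_Z$. (By Eq.~(\ref{sumD}), singlets heavier than $m_Z$ contribute less than $10^{-4}$ eV to $m_\nu$.) We use the standard inequality $\sum_i\sigma_i(AB)^p\leq\sum_i[\sigma_i(A)\sigma_i(B)]^p$, valid for decreasingly ordered singular values and $p>0$ \cite{HJ}. With $A=m_D$, $B=M^{-1}m_D^T$ and $p=1/4$, it gives $\sum_im_i^{1/4}\leq M_1^{-1/4}\sum_i\sqrt{D_i}$. Therefore
\begin{align}
M_1\leq\left(\frac{\sum_i\sqrt{D_i}}{\sum_im_i^{1/4}}\right)^4<
\begin{cases}12.5~{\rm MeV}&\text{(normal mass hierarchy)},\\ 5.8~{\rm MeV}&\text{(inverted mass hierarchy)},\end{cases}\label{M1}
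\end{align}
with an input error of about $10\%$.

The first inequality in Eq.~(\ref{M1}) is saturated by two degenerate singlets with $D_i=\sqrt{m_iM_1}$. For example, the normal hierarchy has a solution at $\Lambda=m_Z$ with $M_1=M_2\approx11.9$ MeV and $D_i\approx(0,\,0.32,\,0.77)$ keV. It uses the measured central value of $m_\tau$ and allows any lepton mixing matrix. However, seesaw singlets between 1 eV and 100 MeV are severely constrained by standard cosmology \cite{HKL}, which disfavors this branch.

On the heavy branch, $k_l\leq1$ and Eq.~(\ref{heavy}) always give $D_{\max}>13.9\,m_\tau(\Lambda)$. If the charged-lepton mass ratios keep their SM values, the bound is
\begin{align}
D_{\max}>25.3\,m_\tau(\Lambda)\approx44~{\rm GeV}.\label{Dmax}
\end{align}
Let $\widetilde m=\sum_I(m_D^\dagger m_D)_{II}/M_I$ be the summed size of the singlet contributions to $m_\nu$. Since $D_{\max}^2\leq{\rm Tr}\,m_D^\dagger m_D\leq\widetilde m\,M_{\max}$, the heaviest singlet satisfies $M_{\max}\gtrsim1.9\times10^{12}~{\rm GeV}\times({\rm eV}/\widetilde m)$. In the absence of large cancellations in $m_\nu$, this branch is a conventional high-scale seesaw.

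\section{Extended Koide formula for quarks}\label{sec:qua}

For quarks, all six masses must be taken in one scheme and at one scale. The $\overline{\rm MS}$ couplings of the full SM at $m_Z$ are \cite{AHS}
\begin{align}
y_u&=7.04(15)\times10^{-6},& y_c&=3.56(6)\times10^{-3},& y_t&=0.967(4),\n\\
y_d&=1.54(2)\times10^{-5},& y_s&=3.06(4)\times10^{-4},& y_b&=1.630(9)\times10^{-2}.\n
\end{align}
They give $\sum y_q=0.98719$ and $\sum\sqrt{y_q}=1.19477$, so that
\begin{align}
K_q(m_Z)=0.6916\pm0.0015,\qquad Z(m_Z)=0.2025\pm0.0013 .\label{KZ}
\end{align}
The distance from $2/3$ is $16\sigma$, compared with about $2.5\sigma$ in Ref.~\cite{GL}. This gain is due to the newer inputs. Our task is to carry it to other scales and other theories, and we consider three cases.

\begin{enumerate}
\item[(i)] The SM at one loop, with any additional scalars and fermions that have no Yukawa couplings to the SM quarks. The gauge group is unchanged. This includes the seesaw models and the type-I two-Higgs-doublet model.
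\item[(ii)] The type-II two-Higgs-doublet model or the MSSM at one loop, for any $\tan\beta$, as long as $y_b\leq0.999\,y_t$.
\item[(iii)] The SM at two loops, as long as
\begin{align}
g_s^2,\ g^2,\ g'^2,\ y_t^2,\ |\lambda|\leq2,\qquad T={\rm Tr}(3X_u+3X_d+X_e)\leq7 .\label{box}
\end{align}
Here $X_f=Y_f^\dagger Y_f$, and the Higgs quartic term is $\lambda(\phi^\dagger\phi)^2/2$.
\end{enumerate}
In cases (i) and (ii), the new fields may enter at any scales above $m_Z$, with tree-level matching. The quark mixing matrix is arbitrary in all three cases.

\emph{In each case, for all $\mu\geq m_Z$ with $g'(\mu)\leq1$,}
\begin{align}
Z(\mu)\leq Z(m_Z)\left[\frac{g'(\mu)}{g'(m_Z)}\right]^{1/13}\qquad\text{and}\qquad K_q(\mu)>\frac23 .\label{nogo}
\end{align}

It suffices to prove the first inequality on an interval where $K_q\geq2/3$. Indeed, even if $Z(m_Z)$ is raised by $3\sigma$, its right-hand side is below $0.2065\times1.083<Z_c$ for $g'\leq1$. There can thus be no first scale at which $K_q$ falls to $2/3$. On such an interval, Eq.~(\ref{kappa}) applies, and by continuity the top quark remains the heaviest.

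In case (i), the new fields change only $c$ in Eq.~(\ref{rge}), and they can only increase $b_Y$. Equation (\ref{mono}) gives
\begin{align}
\frac{d\ln Z}{d\ln g'}\leq\frac1{2b_Y}\leq\frac3{41}<\frac1{13},\n
\end{align}
as required. This is also the monotonicity law stated in Sect.~\ref{sec:intro}.

In case (ii), there are two vacuum expectation values, so we use Eq.~(\ref{master}) directly. Both models have $a=3b>0$. For $f=u,c$, Eqs.~(\ref{kappa}) and (\ref{rge}) give $\gamma_t-\gamma_f\geq b\,[3(1-\kappa)-1]\,y_t^2>0$. For a down-type quark, with $p=P_{tj}$,
\begin{align}
\gamma_t-\gamma_{d_j}+h&\geq b\left[(3-p)(y_t^2-y_{d_j}^2)-(1-p)\kappa y_t^2\right]\n\\
&\geq b\,(1-p)\left[3(y_t^2-y_{d_j}^2)-\kappa y_t^2\right]\geq0 .\n
\end{align}
The last step uses $3(1-0.999^2)>\kappa$. Hence $32\pi^2\,d\ln Z/dt\leq h$. The resulting exponents in Tab.~\ref{tab} are $1/14$ and $1/33$, and both are below $1/13$.

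In case (iii), let $\ell=1/(16\pi^2)$. The complete two-loop equations, Eqs.~(3), (4), (6) and (7) of Ref.~\cite{LX} with $g_1^2=5g'^2/3$, give
\begin{align}
\gamma_{u_i}&=c+\Gamma_{u_i},&\Gamma_{u_i}&=a_uy_{u_i}^2-b_u\sum_jP_{ij}y_{d_j}^2+\epsilon_{u_i},\n\\
\gamma_{d_j}&=c+h+\Gamma_{d_j},&\Gamma_{d_j}&=a_dy_{d_j}^2-b_d\sum_iP_{ij}y_{u_i}^2+\epsilon_{d_j},\n
\end{align}
where
\begin{align}
a_u&=\tfrac32+\ell\left(16g_s^2+\tfrac{135}{16}g^2+\tfrac{223}{48}g'^2-\tfrac94T-6\lambda\right),\n\\
b_u&=\tfrac32+\ell\left(16g_s^2-\tfrac{9}{16}g^2+\tfrac{43}{48}g'^2-\tfrac54T\right),\n\\
\epsilon_{u_i}&=\ell\,{\rm Re}\,\langle i|\tfrac32X_u^2-X_uX_d-\tfrac14X_dX_u+\tfrac{11}4X_d^2|i\rangle,\n\\
h&=g'^2\left[1+\ell\left(\tfrac43g_s^2-\tfrac32g^2-\tfrac{73}{12}g'^2\right)\right].\n
\end{align}
The down-type quantities follow from $223\to187$, $43\to79$ and $X_u\leftrightarrow X_d$. The norms of $X_u$ and $X_d$ are at most $y_t^2$, so Eq.~(\ref{box}) implies
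\begin{align}
1.32<a_{u,d}<1.95,\qquad1.43<b_{u,d}<1.73,\qquad|\epsilon_f|\leq\tfrac{11}2\ell y_t^4<0.07\,y_t^2,\qquad0<h<1.02\,g'^2 .\n
\end{align}
With Eq.~(\ref{kappa}), we obtain $1.24<\Gamma_t/y_t^2<2.02$, and $-1.80<\Gamma_f/y_t^2<0.09$ for every $f\neq t$. Therefore
\begin{align}
-4y_t^2<\gamma_f-\gamma_t<1.02\,g'^2-1.15\,y_t^2 .\label{two}
\end{align}
The two-loop hypercharge equation is \cite{MV}
\begin{align}
16\pi^2\frac{d\ln g'}{dt}=g'^2\left\{\tfrac{41}6+\ell\left[\tfrac{199}{18}g'^2+\tfrac92g^2+\tfrac{44}3g_s^2-{\rm Tr}\left(\tfrac{17}6X_u+\tfrac56X_d+\tfrac52X_e\right)\right]\right\}.\n
\end{align}
The trace is at most $5T/2$, so the right-hand side exceeds $6.72\,g'^2$. Equations (\ref{master}) and (\ref{two}) now give $d\ln Z/d\ln g'\leq1.02/13.44<1/13$. This completes the proof of Eq.~(\ref{nogo}).

The condition $g'\leq1$ is weak. In the SM at one loop, it formally holds up to $10^{36}$ GeV.

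\vskip .3cm

For the physical SM trajectory, Eq.~(\ref{two}) also yields a two-sided bound. We use the following published properties of this trajectory \cite{HZ,Butt}. Between $m_Z$ and $M_{\rm Pl}$, Eq.~(\ref{box}) holds, $y_t$ decreases, and $g'$ increases but stays below $0.5$. At $10^{12}$ GeV, $y_t=0.489$ and $g'=0.415$, and the masses in Tab.~2 of Ref.~\cite{HZ} give $K_q=0.707$, or $Z=0.1891$.

Below $10^{12}$ GeV we thus have $y_t>g'$, and Eqs.~(\ref{master}) and (\ref{two}) show that $K_q$ increases strictly. Between $10^{12}$ GeV and $M_{\rm Pl}$, the interval in $t$ is shorter than $16.4$ and $4y_t^2<1$, so
\begin{align}
0.1891\,e^{-16.4/(32\pi^2)}<Z<0.1891\,(0.5/0.415)^{1/13},\qquad\text{i.e.}\qquad0.703<K_q<0.719 .\n
\end{align}
Hence the minimum of $K_q$ is attained at $m_Z$. For central inputs,
\begin{align}
0.691<K_q(m_Z)\leq K_q(\mu)<0.72\qquad\text{for all }m_Z\leq\mu\leq M_{\rm Pl}.\label{band}
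\end{align}

Last, we comment on lower scales. At a fixed number of flavors, the QCD mass anomalous dimension is the same for all quarks and cancels in Eq.~(\ref{master}) to all orders, as is well known \cite{LS}. At one loop, QED gives $h=2e^2$, which raises $K_q$ by less than $10^{-3}$ as $\mu$ is lowered from $m_Z$ to 1 GeV. The larger variation tabulated in Ref.~\cite{GL} over this range thus reflects the treatment of the heavy-quark thresholds.

\section{Conclusions and Discussions}\label{sec:dis}

We have shown that the extended Koide ratio obeys a monotonicity law. When $K\geq1/2$, the one-loop Yukawa terms of the SM can only increase it with the scale, for any masses and mixing. Hypercharge is the only opposing effect, and it is bounded by a small power of $g'$.

For leptons, the pole-mass formula is solved by Eqs.~(\ref{root}) and (\ref{tau}). With running masses, it fails for Dirac neutrinos at every scale from $m_Z$ to $M_{\rm Pl}$. In the seesaw mechanism it can hold exactly with the measured tauon mass, but only on two widely separated branches. The light branch predicts a singlet below about 12 MeV and is disfavored by standard cosmology. The heavy branch requires a neutrino Yukawa coupling above about $0.25$.

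For quarks, the values at nine scales in Ref.~\cite{GL} are replaced by Eqs.~(\ref{nogo}) and (\ref{band}). The formula is excluded over a continuous range of scales, at two loops in the SM and at one loop in the extensions (i) and (ii).

\vskip .3cm

Our results also show what a successful model of $K_q=2/3$ must supply. Apply Eq.~(\ref{master}) along a straight line in the variables $\ln m_f$, from the spectrum at $m_Z$ to the first point where $K_q=2/3$. It follows that at least one ratio $m_f/m_t$ must grow by a factor $[Z_c/Z(m_Z)]^2=1.23$ or more. Direct substitution shows that multiplying all three down-type masses by $1.38$ is sufficient. Effects of this size could come from new interactions of the quarks, from large supersymmetric threshold corrections, or from running with $y_b\gtrsim y_t$. These possibilities lie outside our assumptions.

Finally, the bounds on the running refer to the renormalization group equations at the stated loop orders, and the seesaw formula is used at tree level. They do not explain the accuracy of the original formula for pole masses, for which a mechanism such as that of Ref.~\cite{Sumino} is still needed.

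\end{document}
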